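\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Q}[thm]{Question}
\newtheorem*{conj}{Conjecture}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Large sets with few Schur triples\\ in abelian groups of type III}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an abelian group of order $n$ and exponent $m$, where every prime
factor of $n$ is $1$ modulo $3$. Balasubramanian and Prakash described the
sum-free subsets of $G$ whose size is very close to the maximum $\mu(G)n$.
We extend their theorem to sets $A$ containing $N(A)$ solutions of $x+y=z$,
with $|A|-\sqrt{N(A)}$ in the role of $|A|$. For $m\ge49$, and so for every
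composite exponent, we deduce that all subsets of $G$ satisfy the sharp
inequality $|A|\le\mu(G)n+\sqrt{N(A)}$, and we find the cases of equality.
For every exponent we determine the minimum of $N(A)$, and all sets attaining
it, for each size between $\mu(G)n$ and $(\mu(G)+c)n$, where $c>0$ is
absolute. If $n$ has no small prime factor, we do so for all sizes up to
$(1-\varepsilon)n$.
\end{abstract}

\section{Introduction and statements of results}\label{sintro}

In what follows $G$ is a nontrivial abelian group of order $n$ and exponent
$m$. We always assume that it is of type $III$, that is, that each prime
factor of $n$ is $1$ modulo $3$. We write $m=6k+1$. The possible exponents
below $61$ are $7,13,19,31,37,43$ and $49$. A \emph{Schur triple} of a set
$A\subset G$ is an ordered triple $(x,y,z)\in A^3$ with $x+y=z$. We write
$N(A)$ for the number of these, so that $A$ is sum-free exactly when $N(A)=0$.

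Green and Ruzsa~\cite{GR} proved that the largest density of a sum-free
subset of $G$ is
\[
\mu(G)=\frac13-\frac1{3m}=\frac{2k}{m}.
\]
Balasubramanian and Prakash~\cite{BP} classified the sum-free sets of this
density by means of the following structure theorem. We quote the version
published with Ramana; in~\cite{BP} the minimum appears as
$\min(2^{-23},\frac5{42m})$.

\begin{thm}[\cite{BP}; \cite{BPR}, Proposition 3.1]\label{old}
Let $A\subset G$ be sum-free, with density at least
$\mu(G)-\min(10^{-23},\frac1{6m})$. Then
$A\subset f^{-1}\{2k,\dots,4k+1\}$ for some surjective homomorphism
$f:G\to\Z/m\Z$.
\end{thm}

We study two questions suggested by this theorem.

\begin{Q}\label{q1}
How much of this structure remains when $A$ is not sum-free?
\end{Q}

\begin{Q}\label{q2}
Given $a>\mu(G)n$, how small can $N(A)$ be when $|A|=a$, and which sets attain
the minimum?
\end{Q}

We first recall what is known. Green and Ruzsa~\cite{GR} showed that a set
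with $\delta n^2$ Schur triples has density at most
$\mu(G)+2^{20}\delta^{1/5}$. Balasubramanian and Prakash~\cite{BP2} improved
the error term to $O(\delta^{1/3})$. Question~\ref{q2} was posed for all
finite abelian groups by Samotij and Sudakov~\cite{SS}. They answered it for
groups of prime order and for $(\Z/2\Z)^r$. They also treated sizes slightly
above that of a largest sum-free set in groups of type $I$ and in
$(\Z/3\Z)^r$. Among groups of type $III$, their exact results cover those of
prime order.

\begin{defi}
\begin{enumerate}
\item For $A\subset G$ we put $w(A)=|A|-\sqrt{N(A)}$.
\item A \emph{direction} is a nonzero homomorphism $\chi:G\to\R/\Z$. If its
order is $d$, we write $d=6l+1$ and $h=n/d$. Its \emph{fibers} are the sets
$G_i=\chi^{-1}(i/d)$, each of size $h$, and we put $A_i=A\cap G_i$.
\item The distance from $z$ to the nearest integer is $\|z\|$, and
$z_+=\max(z,0)$.
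\end{enumerate}
\end{defi}

Our answer to Question~\ref{q1} is that $w(A)$ can take the place of $|A|$.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Let $A$ be a
subset of $G$, put $w=w(A)$, and suppose that either
\begin{enumerate}
\item[(a)] $w\ge\frac{16}{49}n$, or
\item[(b)] $w\ge(\mu(G)-c)n$ and $N(A)\le cn^2$.
\end{enumerate}
Then there is a direction $\chi$, of order $d$ say, such that
$w\le\frac n3-\frac n{3d}$ and at least $w$ elements $x\in A$ satisfy
\[
\|\chi(x)\|\ge w/n.
\]
If moreover $w>(\mu(G)-\frac1m)n$, then there is a surjective homomorphism
$f:G\to\Z/m\Z$ such that all but at most $\sqrt{N(A)}$ elements of $A$ lie in
$f^{-1}\{2k,\dots,4k+1\}$.
\end{thm}

For sum-free $A$ there are no exceptional elements. If $m\ge196$, the
condition $w>(\mu(G)-\frac1m)n$ implies (a), so it is the only hypothesis
needed. For sum-free subsets of groups of large prime order, the conclusion
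$\|\chi(x)\|\ge|A|/n$ goes back to Lev~\cite{Lev}. In that case it is known at
densities lower than $16/49$; see~\cite{DL,CGG}.

\begin{rem}
The constant $\frac1m$ is best possible in every group with $m\ge19$. Indeed,
for surjective $g:G\to\Z/m\Z$, the set $A=g^{-1}\{2k-1,\dots,4k-3\}$ is
sum-free and has density $\mu(G)-\frac1m$. Suppose that $f$ maps it into
$\{2k,\dots,4k+1\}$. This interval contains no coset of a nontrivial subgroup,
so $f$ is a multiple of $g$. Its only progressions with $2k-1$ terms have
difference $\pm1$, so $f=\pm g$. Neither sign works.
\end{rem}

The next theorem gives the sharp form of the estimates of~\cite{GR,BP2}
for all but six exponents.

\begin{thm}\label{ineq}
Let $m\ge49$. Then every $A\subset G$ satisfies
\[
|A|\le\mu(G)n+\sqrt{N(A)}.
\]
Equality holds if and only if $A$ is a largest sum-free set, or
\[
A=f^{-1}\{2k+1,\dots,4k\}\cup X
\]
for a surjective homomorphism $f:G\to\Z/m\Z$ and a set
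$X\subset f^{-1}\{2k\}$.
\end{thm}

For these exponents this settles Question~\ref{q2} when $a=\mu(G)n+t$ with
$t\le n/m$: the minimum is $t^2$. For larger $t$, the other cyclic quotients
of $G$ come into play.

\begin{defi}\label{std}
Let $\chi$ be a direction of order $d=6l+1$.
\begin{enumerate}
\item A set is \emph{filled} if, for some $1\le j\le2l$, it has the form
\[
X\cup G_{j+1}\cup\dots\cup G_{d-j-1}\cup Y,\qquad
X\subset G_j,\quad Y\subset G_{d-j}.
\]
It is a \emph{standard set of order $d$} if in addition at least one of $X,Y$
is empty or is a whole fiber.
\item If $r$ is the distance from $a$ to the nearest multiple of $2h$, we put
\[
P_d(a)=\tfrac14(3a-n)^2-\tfrac14(h-r)(h-5r).
\]
We write $F(a)$ for the minimum of $P_d(a)$ over the divisors $d>1$ of $m$.
\end{enumerate}
\end{defi}

Standard sets of order $d$ exist in each size $a$ with $2lh\le a\le n-h$. We
shall see that they have exactly $P_d(a)$ Schur triples.

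\begin{thm}\label{minch}
There is an absolute constant $c>0$, and for each $\varepsilon>0$ there is a
number $p_0(\varepsilon)$, with the following property. Let $a>\mu(G)n$ be an
integer, and suppose that either
\begin{enumerate}
\item[(a)] $a\le(\mu(G)+c)n$, or
\item[(b)] $a\le(1-\varepsilon)n$ and every prime factor of $n$ is at least
$p_0(\varepsilon)$.
\end{enumerate}
Then the minimum of $N(A)$ over the sets of size $a$ is $F(a)$. It is attained
exactly by the standard sets of size $a$ whose order $d$ satisfies
$P_d(a)=F(a)$.
\end{thm}

The best order need not be $m$. For example, if $m=p^2$ and $a$ is a multiple
of $2n/p$, then $P_p(a)<P_m(a)$.

\section{An outline of the paper}

For $x\in G$ we put $\rho_A(x)=|A\cap(A+x)|$, and for nonempty $A$ we put
\[
\Delta(A)=\max_{x\in A}\rho_A(x).
\]
Counting the triples $(x,y,x+y)$ and $(y,x,x+y)$ gives
\begin{equation}\label{delete}
N(A)-N(A\setminus\{x\})\ge2\rho_A(x)-1\qquad(x\in A).
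\end{equation}
We call a direction \emph{special} for $A$ if $\|\chi(x)\|>1/4$ for all
$x\in A$. The term is borrowed from~\cite{GR}, where a longer arc is allowed.
The proofs have three parts.
\begin{enumerate}
\item A large set for which $N(A)$ and $\Delta(A)$ are not too large has a
special direction (Section~\ref{sdir}). By \eqref{delete}, a subset
maximising $w$ has small $\Delta$, and Theorem~\ref{main} follows
(Section~\ref{sarc}).
\item Given a suitable direction, we count triples by removing fibers in
pairs. The error terms are controlled by one subadditive function
(Section~\ref{scount}).
\item A set minimising $N$ has a suitable direction. Near $\mu(G)n$ this comes
from \eqref{delete} and the first part (Section~\ref{smin}). For larger sizes
we use a theorem of Christ and Iliopoulou~\cite{CI} (Section~\ref{slarge}).
\end{enumerate}

The following observation is used several times. Suppose that
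$\chi(x)=\theta\in(0,\frac12)$. Then $\chi^{-1}[\theta,1-\theta]$ splits into
\emph{paths} $y,y+x,y+2x,\dots$, where $\theta\le\chi(y)<2\theta$ and each path
continues as long as $\chi$ stays at most $1-\theta$. There are at most
$\theta n$ paths, and exactly $\theta n$ when $\theta\le\frac13$.

\section{Existence of a special direction}\label{sdir}

As in~\cite{GR}, we take the most negative Fourier coefficient and compare
the set with one of its translates. To reach the density $16/49$, we also use
the coefficient at three times that character.

\begin{prop}\label{fourier}
Let $u\ge0$ and let $A$ have density $\alpha\ge\frac{16}{49}+u$. If
$\Delta(A)\le un$ and $N(A)\le u^2n^2$, then $A$ has a special direction.
\end{prop}

\begin{proof}
Put $\sigma_0=16/49$. Increasing $u$, we may assume that $u=\alpha-\sigma_0$.
Since $N(G)=n^2$, we have $\alpha<1$. For a homomorphism $\gamma:G\to\R/\Z$,
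put
\[
\widehat A(\gamma)=\frac1n\sum_{y\in A}e^{2\pi i\gamma(y)},\qquad
R_\gamma=-\operatorname{Re}\widehat A(\gamma).
\]
With $V=\alpha(1-\alpha)$, orthogonality gives
\[
\sum_{\gamma\ne0}|\widehat A(\gamma)|^2=V,\qquad
\sum_{\gamma\ne0}|\widehat A(\gamma)|^2R_\gamma
=\alpha^3-\frac{N(A)}{n^2}\ge\alpha^3-u^2.
\]
Let $R=(\alpha^3-u^2)/V$. Then
\[
R=\frac{\sigma_0^2}{1-\sigma_0}+u+\frac u{1-\alpha}
\Big(\frac1{1-\sigma_0}-3+2\alpha+\frac{\sigma_0}\alpha\Big)
\ge0.1583+1.1u,
\]
because the bracket is at least $\frac{49}{33}-3+2\sqrt{2\sigma_0}>0.1$.

Choose a direction $\chi$ with $R_\chi$ maximal, so that $R_\chi\ge R$. Let $d$
be its order and put $z=(-R_{3\chi})_+$. The characters $\pm3\chi$ are distinct
and nonzero. Hence
\[
V(R_\chi-R)\ge\sum_{\gamma\ne0}|\widehat A(\gamma)|^2(R_\chi-R_\gamma)
\ge2z^2R_\chi.
\]
As $V\le\frac14$, this gives $R_\chi\ge R+\frac54z^2$, and so
\[
R_\chi+\tfrac1{12}R_{3\chi}\ge R+\tfrac54z^2-\tfrac1{12}z\ge R-\tfrac1{720}.
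\]

Take $x\in A$ with $\theta=\|\chi(x)\|$ minimal. Changing the sign of $\chi$ if
necessary, we have $\chi(x)=\theta$. Suppose that $\chi$ is not special. Since
$d$ is odd, $\theta<\frac14$.

The set $E=A\setminus(A+x)$ is disjoint from $E+x$ and omits at most $un$
elements of $A$. Its density $\sigma$ therefore lies in $[\sigma_0,\frac12]$.
Write $\chi(y)=\frac12+\frac v{2\pi}$ with $|v|\le\pi$, and define
\[
C_1(y)=\cos v,\qquad C_2(y)=\cos v+\tfrac1{12}\cos3v.
\]
The sums of $C_1/n$ and $C_2/n$ over $A$ are $R_\chi$ and
$R_\chi+\frac1{12}R_{3\chi}$. Both functions are less than $1.1$, so
\begin{equation}\label{two}
\frac1n\sum_{y\in E}C_1(y)\ge0.1583,\qquad
\frac1n\sum_{y\in E}C_2(y)\ge0.1569.
\end{equation}
We obtain a contradiction in each of four ranges of $\theta$. Put
$\omega=2\pi\theta$.

\medskip\noindent{\bf Case 1:} $\theta<\frac17$.
A set $U$ of density $s$ satisfies
\[
|\widehat U(\chi)|\le\frac{\sin\pi s}{d\sin(\pi/d)}.
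\]
Indeed, any real projection of $\widehat U(\chi)$ is maximised by filling the
fibers in decreasing order of their contribution. This gives the bound when
$sd$ is an integer, and the general case follows from the concavity of the
sine. Taking $U=E\cup(E+x)$, we obtain
\[
|\widehat E(\chi)|\le\frac{\sin2\pi\sigma_0}{2d\sin(\pi/d)\cos\pi\theta}.
\]
The numerator is less than $0.8867$. If $d=7$, then $\theta=0$ and the
denominator exceeds $6$. If $d\ge13$, the denominator is at least
$26\sin\frac\pi{13}\cos\frac\pi7>5.605$. Thus $|\widehat E(\chi)|<0.1583$,
contrary to \eqref{two}.

\medskip
In the remaining cases, let $I$ be the intersection of $E$ with a path. It
contains no two consecutive elements of the path. Two elements $q$ steps apart
have coordinates $v\pm q\omega/2$, where $|v|+q\omega/2\le\pi-\omega$. Their
contribution to the sum of $C_2$ is
\begin{equation}\label{pair}
2\cos\tfrac{q\omega}2\cos v+\tfrac16\cos\tfrac{3q\omega}2\cos3v,
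\end{equation}
and the first term is their contribution to the sum of $C_1$. If $q\ge3$, then
$\cos v>0$.

\medskip\noindent{\bf Case 2:} $\frac17\le\theta\le0.181$.
We claim that
\begin{equation}\label{path}
\sum_{y\in I}C_2(y)+0.3|I|\le\sqrt3\cos\omega+0.66.
\end{equation}
Here $0.42<\cos\omega<0.6235$. The right side exceeds $1.387$, which settles
the case $|I|\le1$.

Let $|I|=2$. For $q\ge3$, the expression \eqref{pair} is at most
$2\cos\frac{3\pi}7+\frac16<0.62$, which suffices. For $q=2$ it equals
\[
2\cos\omega\,\big(\cos v-\tfrac16\cos3v\big)
+\tfrac16\big(4\cos^3\omega-\cos\omega\big)\cos3v.
\]
This is at most $\sqrt3\cos\omega+0.06$, since
$\cos v-\frac16\cos3v\le\frac{\sqrt3}2$.

A path has at most six elements, so only $|I|=3$ remains. This forces
$\theta\le\frac16$. If the coordinates are $v$ and $v\pm2\omega$, then the left
side of \eqref{path} is at most
\[
1+2\cos2\omega+\tfrac14+0.9=4\cos^2\omega+0.15.
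\]
This is less than the right side for $\frac12\le\cos\omega\le0.6235$.
Otherwise $\theta=\frac17$ and $I$ contains both ends of a path with six
elements. At both ends $C_2<-0.54$, so the left side is less than $1$. This
proves the claim.

The function $\theta(\sqrt3\cos2\pi\theta+0.66)$ is concave on our interval. At
$\theta=0.165$ its value is less than $0.2544$, and its derivative has modulus
less than $0.004$. Hence it is less than $0.2545$ throughout. Summing
\eqref{path} over the paths gives
\[
\frac1n\sum_{y\in E}C_2(y)<0.2545-0.3\sigma_0<0.1566,
\]
contrary to \eqref{two}.

\medskip\noindent{\bf Case 3:} $0.181<\theta\le\frac3{13}$.
Now a path has at most four elements, so $|I|\le2$. At least
$(\sigma-\theta)n$ paths have $|I|=2$, and by \eqref{pair} each of these
contributes at most $2\cos\omega$ to the sum of $C_1$. Therefore
\[
\frac1n\sum_{y\in E}C_1(y)\le\sigma-2(\sigma-\theta)(1-\cos\omega).
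\]
Since $\cos\omega<\frac12$, we may replace $\sigma$ by $\sigma_0$. The
resulting function of $\theta$ is convex, as its second derivative is
$8\pi\sin\omega-8\pi^2(\sigma_0-\theta)\cos\omega>0$. Its values at the two
ends of the interval are less than $0.1578$ and $0.1582$. This again
contradicts \eqref{two}.

\medskip\noindent{\bf Case 4:} $\frac3{13}<\theta<\frac14$.
We still have $|I|\le2$. A path with $|I|=2$ has at least three elements, so
it starts in $\chi^{-1}[\theta,1-3\theta]$. It follows that
\[
\sigma\le\theta+\Big(1-4\theta+\frac1d\Big)=1-3\theta+\frac1d.
\]
For $d\ge61$ this is less than $\frac4{13}+\frac1{61}<\sigma_0$. For $d\le49$
the only possible values of $\theta$ are $\frac9{37}$, $\frac{10}{43}$ and
$\frac{12}{49}$. They give the bounds $\frac{11}{37}$, $\frac{14}{43}$ and
$\frac{14}{49}$, each less than $\sigma_0$.
\end{proof}

For the smallest exponents we use Theorem~\ref{old} and two standard results.
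The first is Green's removal lemma~\cite[Theorem 1.5]{Green}: for each
$\varepsilon>0$ there is $\delta>0$, independent of the group, such that a set
with at most $\delta n^2$ Schur triples becomes sum-free after deleting at most
$\varepsilon n$ elements. The second is Kneser's theorem~\cite{Nath}: if $X$
and $Y$ are nonempty and $H$ is the stabiliser of $X+Y$, then
$|X+Y|\ge|X|+|Y|-|H|$.

\begin{prop}\label{near}
There is an absolute constant $c_1>0$ such that the following holds for
$0\le u\le c_1$. If $|A|\ge(\mu(G)-c_1)n$, $\Delta(A)\le un$ and
$N(A)\le u^2n^2$, then $A$ has a special direction.
\end{prop}

\begin{proof}
If $m\ge61$, then $\mu(G)>\frac{16}{49}+\frac1{750}$, and
Proposition~\ref{fourier} applies once $c_1\le\frac1{1500}$.

Let $m\le49$. For small enough $c_1$, the removal lemma gives a sum-free set
$E\subset A$ of density at least $\mu(G)-10^{-23}$. By Theorem~\ref{old}, there
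is a direction $\chi$ of order $m$ with
$E\subset G_{2k}\cup\dots\cup G_{4k+1}$. Put $e_i=|E_i|/h$ and
$\eta=10^{-21}$, so that $\sum e_i\ge2k-\eta$.

The pairs $(2k,4k)$ and $(4k+1,2k+1)$ have the form $(i,2i)$ modulo $m$. Since
$E_i+E_i$ misses $E_{2i}$, they satisfy $e_i+e_{2i}\le1$. Consequently each of
these two sums is at least $1-\eta$, and so is each $e_i$ with
$2k+2\le i\le4k-1$.

If both $E_i$ and $E_{2i}$ are nonempty, the stabiliser of $E_i+E_i$ is a
proper subgroup of $G_0$, and so has index at least $7$ in it. Kneser's theorem
then gives
\[
2e_i-\tfrac17\le1-e_{2i}\le e_i+\eta,
\]
so that $e_{2i}\ge\frac67-2\eta$. Thus in all cases the set
$L=\{i:e_i\ge\frac45\}$ contains $\{2k+2,\dots,4k-1\}$ and one member of each
pair.

Three of the four choices make $L$ an interval of $2k$ residues. The fourth
gives $L=\{2k,4k+1\}\cup\{2k+2,\dots,4k-1\}$. So $L-L$ contains
$0,\pm1,\dots,\pm(2k-1)$, unless $m=7$ and $L=\{2,5\}$. In that case we replace
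$\chi$ by $2\chi$, which turns $L$ into $\{3,4\}$.

It follows that $\rho_A(x)\ge\frac35h$ whenever $\|\chi(x)\|<2k/m$. This
exceeds $c_1n$, so no such $x$ belongs to $A$. Since $2k/m\ge2/7$, the
direction is special.
\end{proof}

\section{Length of the arc}\label{sarc}

\begin{lem}\label{arc}
Let $\chi$ be special for $A$, and let $x\in A$ minimise $\|\chi(x)\|=j/d$.
Then
\[
\rho_A(x)\ge|A|-jh\qquad\text{and}\qquad|A|-\Delta(A)\le\min(j,2l)\,h.
\]
\end{lem}

\begin{proof}
We may assume that $\chi(x)=j/d$. The set $A$ is covered by at most $jh$ paths,
and each has at most two elements because $4j>d$. So at least $|A|-jh$ of them
contain two elements of $A$. This proves the first inequality. The second
follows from it, together with the fact that $|A|\le2lh$ when $j>2l$.
\end{proof}

\begin{lem}\label{maxw}
If $A$ is nonempty and $w(A\setminus\{x\})\le w(A)$ for every $x\in A$, then
$\Delta(A)\le\sqrt{N(A)}$.
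\end{lem}

\begin{proof}
This is clear if $N(A)=0$. Otherwise the hypothesis gives
$N(A\setminus\{x\})\ge(\sqrt{N(A)}-1)^2$, and we apply \eqref{delete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $c\le c_1^2$. Choose $A'\subset A$ with $w(A')$ maximal, so that
$|A'|\ge w(A')\ge w$. Put $u=\sqrt{N(A')}/n$. By Lemma~\ref{maxw},
$\Delta(A')\le un$. Hence $A'$ has a special direction $\chi$, by
Proposition~\ref{fourier} in case (a) and by Proposition~\ref{near} in case
(b). Lemma~\ref{arc} now gives
\[
w\le|A'|-\Delta(A')\le\min(j,2l)\,h.
\]
Thus $w\le\frac n3-\frac n{3d}$, and $\|\chi(x)\|\ge w/n$ for all $x\in A'$.

If $w>(\mu(G)-\frac1m)n$, the first of these conclusions gives $m/d<4$, and so
$d=m$. The second then gives $\|\chi(x)\|>(2k-1)/m$ on $A'$. Finally,
$|A\setminus A'|\le|A|-w=\sqrt{N(A)}$.
\end{proof}

\section{Counting triples along a direction}\label{scount}

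In this section we fix a direction $\chi$ of order $d=6l+1$ and write $P=P_d$.
Put $\psi(z)=\|z\|(1-\|z\|)$ and
\[
\Psi(s)=h^2\psi(s/h)+h^2\psi(s/2h).
\]
The function $\psi$ is subadditive, being an increasing concave function of
$\|z\|$ which vanishes at $0$. So $\Psi$ is subadditive, even and
$2h$-periodic. Direct computation gives
\begin{equation}\label{psi}
\Psi(s)=\tfrac32hs-\tfrac54s^2+2h(s-h)_+\qquad(0\le s\le2h)
\end{equation}
and
\begin{equation}\label{P}
P(a)=\tfrac14(3a-n)^2-\tfrac14h^2+\Psi(a).
\end{equation}
In particular $|\Psi'|\le\frac32h$ and
$P(2lh+t)=\frac94t^2-\frac32ht+\Psi(t)$. The next lemma follows.

\begin{lem}\label{Pfacts}
Let $t\ge0$.
\begin{enumerate}
\item If $t\le2h$, then $P(2lh+t)=t^2+2h(t-h)_+$.
\item We have $t^2\le P(2lh+t)\le\frac94t^2$, with equality on the left exactly
when $t\le h$.
\item Wherever the derivative exists, $P'(2lh+t)\le\frac92t$.
\end{enumerate}
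\end{lem}

For $0\le x,y\le h$ we put
\[
\lambda(x,y)=xy-h(x+y-h)_+=\min\big(xy,(h-x)(h-y)\big).
\]
If $B=G\setminus A$, $a=|A|$ and $b=|B|$, then inclusion and exclusion gives the
well-known identity
\begin{equation}\label{compl}
N(A)+N(B)=n^2-3ab=\tfrac14(3a-n)^2+\tfrac34b^2.
\end{equation}

\begin{prop}\label{outer}
Let $|A|=a$ and $B=G\setminus A$.
\begin{enumerate}
\item If $A$ is filled, with $X,Y$ as in Definition~\ref{std}, then
$N(A)=P(a)+2\lambda(|X|,|Y|)$. So a filled set has $P(a)$ Schur triples if it
is standard, and more otherwise.
\item Suppose that $G_{-1}\cup G_0\cup G_1\subset B$ and that
$\|\chi\|<\frac13$ on $B$. Then $N(A)\ge P(a)$, with equality only if $A$ is
standard.
\end{enumerate}
\end{prop}

\begin{proof}
In both parts $G_0\subset B$, and $B$ meets only the fibers with indices in
$[-2l,2l]$. In a Schur triple of $B$ these indices add as integers. We count
the triples according to the largest absolute value $j$ of an index. There are
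$h^2$ triples with $j=0$.

For $j\ge1$ put $x_j=|B_j|$, $y_j=|B_{-j}|$ and $s_j=x_j+y_j$. If two indices of
a triple have absolute value $j$, the third is $0$. By \eqref{psi}, the number
of such triples is
\[
2x_j^2+2y_j^2+2x_jy_j
=\tfrac32hs_j+\tfrac34s_j^2-\Psi(s_j)-2\lambda(x_j,y_j).
\]
Next put $U=x_1+\dots+x_{j-1}$ and $W=y_1+\dots+y_{j-1}$. Consider the triples
consisting of a given $u\in B_j$ and two elements with indices in $(-j,j)$. The
element $u$ is the sum in at most $U$ of them, and it is a summand in at most
$2\min(U,W)$. Now
\begin{equation}\label{one}
U+2\min(U,W)\le\tfrac32(s_1+\dots+s_{j-1}),
\end{equation}
and the symmetric estimate holds for $u\in B_{-j}$. Summing over $j$ and using
$\sum s_j=b-h$, we obtain
\[
N(B)\le\tfrac34b^2+\tfrac14h^2-\sum_j\Psi(s_j)-2\sum_j\lambda(x_j,y_j).
\]
We have $\sum\Psi(s_j)\ge\Psi(b-h)=\Psi(a)$, because $a+b-h$ is a multiple of
$2h$. By \eqref{P} and \eqref{compl} it follows that
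\[
N(A)\ge P(a)+2\sum_j\lambda(x_j,y_j).
\]
For a filled set every estimate above is an equality. This proves the first
part.

Suppose that equality holds in the second part. Let $j\ge2$ and $s_j>0$; by
symmetry we may take $u\in B_j$. Equality in \eqref{one} gives $U=W$. Equality
in the counts preceding it then shows that $u-v$ and $v-u$ lie in $B$ for all
$v\in B_1\cup\dots\cup B_{j-1}$. Letting $v$ run over $G_1$, we find that
$G_{j-1}\cup G_{1-j}\subset B$. By downward induction $A$ is filled, and by the
first part it is standard.
\end{proof}

\begin{prop}\label{inner}
Let $\chi$ be special for $A$, and let $a=|A|\ge2lh$. Then $N(A)\ge P(a)$. If
$a>2lh$, equality holds only if $A$ is standard.
\end{prop}

\begin{proof}
Write $a=2lh+t$. We use induction on $t$. The case $t=0$ is trivial, so let
$t>0$. Let $j/d$ be the least value of $\|\chi\|$ on $A$; then $d/4<j\le2l$. Put
\[
X=A_j,\quad Y=A_{d-j},\quad I=G_{j+1}\cup\dots\cup G_{d-j-1},\quad A'=A\cap I.
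\]
Let $x=|X|$, $y=|Y|$, $s=x+y>0$, $a_0=|I|$ and $M=|I\setminus A|$. Then $a_0$ is
a multiple of $2h$, and $a=a_0+s-M$.

\medskip\noindent{\bf Case 1:} $|A'|\ge2lh$.
Consider the filled set $\bar A=X\cup I\cup Y$. By Proposition~\ref{outer}, at
least $P(a_0+s)-P(a_0)$ of its triples meet $X\cup Y$.

An element $u\in X\cup Y$ and an element $v\in I$ lie together in at most four
triples of $\bar A$. To see this, let $u\in G_j$ and $v\in G_i$, where
$j<i<d-j$. The third member of the triple is $u+v$, $v-u$ or $u-v$, and each
accounts for at most two triples. The first can lie in $\bar A$ only if
$i\le d-2j$, and the other two only if $i\ge2j$. These conditions exclude each
other, since $4j>d$. The case $u\in Y$ is symmetric.

Applying the induction hypothesis to $A'$, and then \eqref{P}, we get
\begin{align*}
N(A)&\ge P(a_0-M)+P(a_0+s)-P(a_0)-4Ms\\
&=P(a)+\tfrac12Ms+\Psi(M)+\Psi(s)-\Psi(s-M)\\
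&\ge P(a)+\tfrac12Ms.
\end{align*}
If $N(A)=P(a)$, then $M=0$. So $A$ is filled, and hence standard.

\medskip
In the other two cases $|A'|<2lh$. Then $t<s\le2h$, and
$P(a)=t^2+2h(t-h)_+$. We show that $N(A)>P(a)$.

\medskip\noindent{\bf Case 2:} $|A'|<2lh$ and $j<2l$.
Delete $t$ elements of $X\cup Y$, one at a time. By Lemma~\ref{arc} and
\eqref{delete}, the deletion from a set of size $2lh+i$ destroys at least
$2(i+h)-1$ triples. Hence $N(A)\ge t^2+2ht>P(a)$.

\medskip\noindent{\bf Case 3:} $|A'|<2lh$ and $j=2l$.
Put
\[
t_1=(x+|A_{4l}|-h)_+,\qquad t_2=(y+|A_{2l+1}|-h)_+.
\]
Then $t_1\le x$, $t_2\le y$ and $t_1+t_2\ge s-M=t$. For each $u\in X$, the set
$u+X$ meets $A_{4l}$ in at least $t_1$ points, and $u+A_{2l+1}$ meets $Y$ in at
least $t_2$ points. Each point of the second kind gives two ordered triples.
Adding the symmetric counts for $u\in Y$, we obtain
\[
N(A)\ge x(t_1+2t_2)+y(t_2+2t_1)\ge st+2t_1t_2.
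\]
Finally, $st>t^2$ and $t_1t_2\ge h(t_1+t_2-h)_+\ge h(t-h)_+$.
\end{proof}

\section{Sets with the fewest Schur triples}\label{smin}

\begin{proof}[Proof of Theorem~\ref{ineq}]
As $m\ge49$, we have $\mu(G)\ge\frac{16}{49}$. So Theorem~\ref{main} shows that
$w(A)\le\mu(G)n$ for every $A$, which is the required inequality.

Suppose that $w(A)=\mu(G)n$ and that $A$ is not sum-free. Then
$a=|A|=\mu(G)n+t$ and $N(A)=t^2$, with $t>0$. Since $A$ maximises $w$,
Lemma~\ref{maxw} gives $\Delta(A)\le t$. By Proposition~\ref{fourier}, $A$ has a
special direction, of order $d=6l+1$ say. Proposition~\ref{inner} and
Lemma~\ref{Pfacts} give
\[
t^2=N(A)\ge P_d(a)\ge(a-2lh)^2\ge t^2.
\]
Hence $d=m$, $t\le h$ and $A$ is standard. Up to the sign of the direction,
this is the stated form. Conversely, a set of that form has $|X|^2$ Schur
triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minch} in case \textup{(a)}]
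Take $c\le c_1/4$ and write $a=\mu(G)n+t$. Standard sets of size $a$ exist for
each divisor $d>1$ of $m$. So the minimum is at most $F(a)$, and
$F(a)\le\frac94t^2$. We use induction on $t$. For $t=0$, both the minimum and
$F(a)$ are zero.

Let $t\ge1$, and choose $d=6l+1$ with $F(a-1)=P_d(a-1)$. By Lemma~\ref{Pfacts},
\[
(a-1-2lh)^2\le F(a-1)\le\tfrac94(t-1)^2.
\]
Thus $a-2lh\le\frac32t$, and the same lemma gives
\[
F(a)-F(a-1)\le P_d(a)-P_d(a-1)\le\tfrac{27}4t.
\]
Let $A$ minimise $N$ among the sets of size $a$. By the induction hypothesis,
$N(A\setminus\{x\})\ge F(a-1)$ for every $x\in A$. Hence \eqref{delete} gives
$\Delta(A)\le4t$.

Proposition~\ref{near}, with $u=4t/n$, now provides a special direction for
$A$, of order $d'$ say. By Proposition~\ref{inner},
\[
F(a)\ge N(A)\ge P_{d'}(a)\ge F(a).
\]
So equality holds throughout, and $A$ is standard of order $d'$.
\end{proof}

\section{Groups without small prime factors}\label{slarge}

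We need the following special case of results of Christ and Iliopoulou.

\begin{thm}[\cite{CI}, Theorems 1.5 and 1.6]\label{RS}
Let $K$ be a compact connected abelian group with its Haar probability measure.
Let $\phi:K\to[0,1]$ be measurable, with integral $\beta\in(0,\frac23)$. Then
$\langle\phi*\phi,\phi\rangle\le\frac34\beta^2$. If equality holds, there is a
continuous homomorphism $v:K\to\R/\Z$ such that $\phi$ agrees almost everywhere
with the indicator function of $\{x:\|v(x)\|\le\beta/2\}$.
\end{thm}

Their theorems concern three functions, and give three arcs whose centres
satisfy $c_1+c_2=c_3$. When the functions coincide, the centre is therefore
$0$. We transfer the result to finite groups by compactness.

\begin{lem}\label{limit}
Consider a sequence of groups $G$ whose least prime factors tend to infinity,
and sets $B\subset G$ with $|B|/n\to\beta\in(0,\frac23)$ and
$N(B)\ge(\frac34\beta^2-o(1))n^2$. Along a subsequence, there are directions
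$\chi$ such that $B$ differs from $\{x:\|\chi(x)\|\le\beta/2\}$ in $o(n)$
elements.
\end{lem}

\begin{proof}
List the homomorphisms $G\to\R/\Z$ as $\gamma_1,\dots,\gamma_n$, in decreasing
order of $|\widehat B(\gamma)|$, and put $\gamma_i=0$ for $i>n$. This defines a
homomorphism $\pi:G\to(\R/\Z)^{\mathbb N}$. The dual group $\Gamma$ of
$(\R/\Z)^{\mathbb N}$ is countable. So we may pass to a subsequence along which,
for each $v\in\Gamma$, the number $\widehat B(v\circ\pi)$ converges, and
$v\circ\pi$ is either eventually zero or eventually nonzero.

Let $\Lambda$ consist of those $v$ for which $v\circ\pi$ is eventually zero, and
let $K$ be the annihilator of $\Lambda$. The hypothesis on prime factors makes
$\Gamma/\Lambda$ torsion-free, so $K$ is connected. By comparing Fourier
coefficients, we see that the image under $\pi$ of the uniform measure on $G$
converges weakly to the Haar measure of $K$. The image of its restriction to
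$B$ also converges. The limit has a density $\phi:K\to[0,1]$ with integral
$\beta$.

Parseval's identity gives $|\widehat B(\gamma_i)|\le i^{-1/2}$ for $i\le n$, and
hence
\[
\sum_{L<i\le n}|\widehat B(\gamma_i)|^3\le L^{-1/2}.
\]
The coordinate characters are distinct on $K$. If $v$ gives any other character
of $K$, then for each $L$ we eventually have
$v\circ\pi\notin\{\gamma_1,\dots,\gamma_L\}$, and so $\widehat\phi(v)=0$. It
follows that
\[
\frac{N(B)}{n^2}=\sum_{i\le n}|\widehat B(\gamma_i)|^2\widehat B(\gamma_i)
\longrightarrow\langle\phi*\phi,\phi\rangle.
\]
Thus equality holds in Theorem~\ref{RS}. Extend the character it provides to
some $v\in\Gamma$, and put $\chi=v\circ\pi$. The set on which $\|v\|=\beta/2$ has
Haar measure zero in $K$. So, by weak convergence, both
$\{x:\|\chi(x)\|\le\beta/2\}$ and its intersection with $B$ have density tending
to $\beta$.
\end{proof}

To make this description exact we exchange single elements, as Samotij and
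Sudakov~\cite{SS} do for groups of type $I$.

\begin{proof}[Proof of Theorem~\ref{minch} in case \textup{(b)}]
We may assume that $p_0\ge1/\varepsilon$. Then standard sets of size $a$ exist
for every order, and the minimum is at most $F(a)$. It therefore suffices to
show that every minimising set is standard.

If no $p_0$ works, there is a sequence of groups, with least prime factors
tending to infinity, and minimising sets $A$ which are not standard. Put
$B=G\setminus A$. By case (a), we may assume that $|B|/n\to\beta$, where
$\varepsilon\le\beta\le\frac23-c$. By \eqref{compl}, the set $B$ maximises $N$
among the sets of its size. Moreover $N(A)\le P_m(a)$ gives
$N(B)\ge\frac34|B|^2-(n/m)^2$. So Lemma~\ref{limit} provides directions $\chi$,
and their orders tend to infinity.

Put $g(x)=2\rho_B(x)+|B\cap(x-B)|$. Uniformly in $x$, we have
\[
g(x)=3n\,\tau(\|\chi(x)\|)+o(n),\qquad
\tau(\theta)=\max(\beta-\theta,\,2\beta-1,\,0).
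\]
Replacing $x\in B$ by $y\notin B$ changes $N(B)$ by $g(y)-g(x)+O(1)$. Hence
\begin{equation}\label{swap}
\tau(\|\chi(y)\|)\le\tau(\|\chi(x)\|)+o(1)\qquad(x\in B,\ y\notin B).
\end{equation}
Fix $\xi>0$ with $2\xi<\min(\frac\beta2,\frac13-\frac\beta2)$. The function
$\tau$ is nonincreasing, and it has slope $-1$ on $[0,\frac\beta2+2\xi]$.
Comparing sizes shows that eventually there are $y\notin B$ with
$\|\chi(y)\|\le\frac\beta2+\xi$, and $x\in B$ with
$\|\chi(x)\|\ge\frac\beta2-\xi$. Using each of these in \eqref{swap}, we
eventually have
\[
\{x:\|\chi(x)\|\le\tfrac\beta2-2\xi\}\subset B\subset
\{x:\|\chi(x)\|<\tfrac\beta2+2\xi\}.
\]
So the second part of Proposition~\ref{outer} applies. Since
$N(A)\le F(a)\le P_d(a)$, where $d$ is the order of $\chi$, the set $A$ is
standard. This is a contradiction.
\end{proof}

\section{Remarks}

For $m\ge61$, Theorem~\ref{main} and case (a) of Theorem~\ref{minch} depend
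neither on Theorem~\ref{old} nor on the removal lemma. For these exponents one
may take $c=1/3000$ in Theorem~\ref{minch}, by applying
Proposition~\ref{fourier} directly. The proof of case (b) gives no explicit
value of $p_0(\varepsilon)$.

Our results fall short of a full answer to Question~\ref{q2} in two main ways.
For the six prime exponents up to $43$, we have proved the inequality of
Theorem~\ref{ineq} only when $N(A)\le cn^2$. Also, when $n$ has a small prime
factor, the limit group of Lemma~\ref{limit} may be disconnected, and the exact
minimum is then obtained only in the ranges of Theorem~\ref{ineq} and
Theorem~\ref{minch}(a). We expect that neither restriction is needed.

\begin{conj}
Let $p$ be the least prime factor of $n$. The conclusion of
Theorem~\ref{minch} holds whenever $\mu(G)n<a\le n-n/p$.
\end{conj}

For larger $a$, the complement of $A$ can lie in a proper subgroup, and such
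sets must also be taken into account.

\end{document}
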